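\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ki}{\mathcal{K}_{\infty}}
\newcommand{\LV}{\mathcal{L}_{V}}
\allowdisplaybreaks

\begin{document}

\title{Necessary and Sufficient Razumikhin Gain Conditions for Time-Varying Stochastic Time-Delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the Razumikhin theorem for $p$th moment input-to-state stability of time-varying stochastic time-delay systems with Markovian switching. All pairs of an indefinite rate $\mu(t)$ and a gain $q\in\Ki$ for which the theorem holds are determined. The overshoot bound of Zhou and Luo is replaced by an optimal delay-dependent constant $q^{\ast}$, and it suffices that the upper limits of $q(s)/s$ at zero and at infinity exceed $q^{\ast}$. The borderline cases are also settled, with no boundedness or periodicity assumption on $\mu$. Asymptotic stability, integral input-to-state stability and deterministic systems are treated by the same method. Examples give $q^{\ast}$ in closed form and show that the modes cannot be frozen inside the expectations of the Razumikhin condition.
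\end{abstract}

\section{Introduction}

A model of a controlled process often has to account for delayed information, for noise and abrupt changes of structure, and for coefficients that drift in time. The Razumikhin method suits such models because it uses a function of the present state only. The derivative of this function has to be estimated only when its recent values are bounded by a gain $q$ of its present value. A smaller gain leaves fewer histories to be examined, so it matters how small $q$ may be.

For negative definite derivatives, the method was extended to moment stability in \cite{Mao96}, to input-to-state stability (ISS) in \cite{Teel}, and to Markovian switching in \cite{HM,MY}. Derivative bounds with a sign-changing rate $\mu(t)$ were allowed in \cite{Ning,PZ} when the positive part of $\mu$ is integrable, and in \cite{Wu} under a lower bound on $\mu$.

The work closest to ours is that of Zhou and Egorov \cite{ZE} on deterministic systems and of Zhou and Luo \cite{ZL} on stochastic systems. There $\mu$ is any uniformly stable function in the sense of \cite{Zhou}, and the gain must satisfy
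\begin{equation}
q(s)\geq\rho^{-1}\e^{\varphi_{\mu}(T)}s,\quad\forall s\geq0, \label{old}
\end{equation}
where $\rho\in(0,1)$ and $\varphi_{\mu}(T)$ is the overshoot of $\mu$. Later developments include strictification \cite{MM}, impulsive stochastic systems \cite{HZK,Pan}, and Halanay inequalities with a sign-changing coefficient \cite{LL}. To our knowledge, the Razumikhin criteria in this line of work are sufficient conditions only, and the smallest usable gain has not been identified.

In this paper we characterize the pairs $(\mu,q)$ for which the Razumikhin theorem for ISS is true. Let $\Phi_{j}$ be the supremum of the integral of $\mu$ over $j$ intervals separated by gaps no longer than the delay, and let
\[
q^{\ast}=\exp\Big(\inf_{j\geq1}\Phi_{j}/j\Big).
\]
The overshoot in (\ref{old}) is the term $j=1$. For uniformly stable $\mu$, our characterization shows that the theorem is true if
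\[
\min\Big\{\limsup_{s\to0^{+}}\frac{q(s)}{s},\ \limsup_{s\to\infty}\frac{q(s)}{s}\Big\}>q^{\ast},
\]
and false if this minimum is less than $q^{\ast}$. It also decides the case of equality. Sufficiency rests on a comparison principle and on mixing a random segment with the zero segment. Necessity is proved by constructing scalar systems. We also correct the treatment of the modes in \cite[Theorem 1]{ZL}.

Section \ref{sec2} formulates the problem and develops the tools. Section \ref{sec3} states the stability theorems and proves sufficiency, and Section \ref{sec4} proves necessity. Deterministic systems are considered in Section \ref{sec5}, examples in Section \ref{sec6}, and conclusions in Section \ref{sec7}.

\section{\label{sec2}Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

Fix $\tau>0$ and $p>0$. Let $J=[0,\infty)$ and $s^{+}=\max\{s,0\}$, and let $\Vert\cdot\Vert$ be the supremum norm on $\mathbf{C}=\mathbf{C}([-\tau,0],\R^{n})$. Let $w$ be a Brownian motion and $r$ an independent Markov chain on $\mathbf{S}=\{1,\dots,N\}$ with generator $\Gamma=(\gamma_{ij})$. We consider
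\begin{equation}
\dd x(t)=f(t,x_{t},r(t),u(t))\dd t+g(t,x_{t},r(t),u(t))\dd w(t),\quad t\geq t_{0}\in J. \label{sys}
\end{equation}
Here $x_{t}(\theta)=x(t+\theta)$, the initial segment $x_{t_{0}}=\xi$ is bounded and $\mathcal{F}_{t_{0}}$-measurable, the input $u:J\to\R^{l}$ is locally essentially bounded, and $f,g$ vanish when the segment and the input do.

\begin{definition}
System (\ref{sys}) is $p$th moment ISS if there are $\sigma\in\mathcal{KL}$ and $\gamma_{1}\in\mathcal{K}$ such that all solutions satisfy
\[
\E|x(t)|^{p}\leq\sigma(\E\Vert\xi\Vert^{p},t-t_{0})+\gamma_{1}(\Vert u\Vert_{[t_{0},t]}),\quad t\geq t_{0},
\]
where $\Vert u\Vert_{[t_{0},t]}$ is the essential supremum of $|u|$ on $[t_{0},t]$. It is $p$th moment integral ISS (iISS) if this holds with $\Vert u\Vert_{[t_{0},t]}$ replaced by $\int_{t_{0}}^{t}\gamma_{2}(|u(s)|)\dd s$ for some $\gamma_{2}\in\mathcal{K}$. It is $p$th moment globally uniformly asymptotically stable (GUAS) if the estimate holds for $u\equiv0$.
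\end{definition}

Let $V:[-\tau,\infty)\times\R^{n}\times\mathbf{S}\to J$ be continuously differentiable once in $t$ and twice in $x$. For $\phi\in\mathbf{C}$ put
\[
\LV(t,\phi,i,v)=V_{t}+V_{x}f+\tfrac12\mathrm{trace}(g^{\mathrm{T}}V_{xx}g)+\sum_{j}\gamma_{ij}V(t,\phi(0),j),
\]
with $f,g$ evaluated at $(t,\phi,i,v)$ and the derivatives at $(t,\phi(0),i)$. Along a solution, set $r(t)=r(t_{0})$ for $t<t_{0}$ and write
\[
y(t)=\E V(t,x(t),r(t)),\qquad\bar y(t)=\max_{t-\tau\leq s\leq t}y(s).
\]
As usual, we assume that solutions are global and that Dynkin's formula applies. That is, $y$ is finite and continuous, it is locally absolutely continuous on $[t_{0},\infty)$, and $\dot y(t)=\E\LV(t,x_{t},r(t),u(t))$ almost everywhere there.

A \emph{random segment} is a pair $(\phi,\varrho)$, defined on any probability space, where $\phi$ is a $\mathbf{C}$-valued random variable and $\varrho(\theta)$, $\theta\in[-\tau,0]$, are $\mathbf{S}$-valued random variables. For given $t$ put $Y(\theta)=\E V(t+\theta,\phi(\theta),\varrho(\theta))$ and $\bar Y=\sup_{\theta}Y(\theta)$.

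Let $\mu:J\to\R$ be piecewise continuous and $q,\varpi,\alpha_{1},\alpha_{2}\in\Ki$, with $\alpha_{1}$ convex and $\alpha_{2}$ concave. The following conditions are imposed for all values of their arguments and all random segments for which the expectations are finite:
\begin{align*}
\mathrm{(A).}\ \ &\alpha_{1}(|x|^{p})\leq V(t,x,i)\leq\alpha_{2}(|x|^{p}).\\
\mathrm{(B_{1}).}\ \ &\E\LV(t,\phi,\varrho(0),v)\leq\mu(t)Y(0)\quad\text{if }\bar Y\leq q(Y(0))\text{ and }Y(0)\geq\varpi(|v|).\\
\mathrm{(B_{2}).}\ \ &\E\LV(t,\phi,\varrho(0),v)\leq\mu(t)Y(0)+\varpi(|v|)\quad\text{if }\bar Y\leq q(Y(0)).\\
\mathrm{(B_{3}).}\ \ &\E\LV(t,\phi,\varrho(0),0)\leq\mu(t)Y(0)\quad\text{if }\bar Y\leq q(Y(0)).
\end{align*}
For $N=1$ these are the conditions of \cite{ZL}, imposed on random segments as in \cite{Mao96}. Corollary \ref{cor2} covers the case where $\mathrm{(B_{1})}$ is known only along solutions. For $N>1$, the conditions in \cite{ZL} use fixed modes $i$ in place of $\varrho(\theta)$. Example 3 shows that this version does not imply stability, even under (\ref{old}).

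\begin{definition}
The pair $(\mu,q)$ \emph{guarantees ISS} if every system (\ref{sys}) that satisfies $\mathrm{(A)}$ and $\mathrm{(B_{1})}$, for some $V,\alpha_{1},\alpha_{2},\varpi$, is $p$th moment ISS. Pairs that guarantee iISS or GUAS are defined likewise, with $\mathrm{(B_{2})}$ or $\mathrm{(B_{3})}$ respectively.
\end{definition}

Our problem is to find these pairs.

\subsection{Admissible Gains and a Comparison Principle}

Following \cite{Zhou}, $\mu$ is a \emph{uniformly stable function} (USF) if $\dot z=\mu z$ is GUAS. Equivalently, there are $\varepsilon>0$ and $\delta\geq0$ with
\begin{equation}
\int_{a}^{b}\mu\leq\delta-\varepsilon(b-a),\quad0\leq a\leq b. \label{usf}
\end{equation}
The overshoot of \cite{ZE} is $\varphi_{\mu}(T)=\sup\{\int_{a}^{b}\mu:0\leq a\leq b\leq a+T\}$. In (\ref{old}), $T>0$ must satisfy $\sup_{t}\int_{t}^{t+T}\mu<0$.

A \emph{comb} is a set $C=[a_{1},b_{1}]\cup\dots\cup[a_{j},b_{j}]\subset J$ with $a_{i}\leq b_{i}$ and $0<a_{i+1}-b_{i}\leq\tau$. The intervals $[a_{i},b_{i}]$ are its \emph{teeth}, the intervals $(b_{i},a_{i+1})$ are its \emph{gaps}, and $\ell(C)=b_{j}-a_{1}$ is its \emph{span}. Cutting $C$ at $t\in C$ gives two combs, the \emph{head} $C\cap[0,t]$ and the \emph{tail} $C\cap[t,\infty)$. Every closed interval of length $\tau$ in $[a_{1},b_{j}]$ contains a point of $C$. An \emph{infinite comb} is an unbounded subset of $J$ all of whose heads are combs.

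Given $h\in\Ki$, the \emph{orbit} of $s\geq0$ is the function $z:C\to J$ defined by
\[
z(a_{1})=s,\qquad\dot z=\mu z\ \text{ on each tooth},\qquad z(a_{i+1})=h^{-1}(z(b_{i})).
\]
Write $\Psi_{C}(s)=z(b_{j})$. The map $\Psi_{C}$ is increasing, and for every cut it is the map of the head followed by the map of the tail.

Two facts will be used repeatedly. First, the \emph{idle comb} $\{a,a+\tau,\dots,a+j\tau\}$ has $\Psi_{C}=h^{-j}$, the $j$th iterate of $h^{-1}$. Second, if $h(s)\geq s$ for all $s$, then
\begin{equation}
\Psi_{C}(s)\leq M(R)s\quad\text{for }C\subset[0,R],\qquad M(R):=\exp\int_{0}^{R}|\mu|. \label{early}
\end{equation}

\begin{definition}
A gain $h\in\Ki$ is \emph{admissible} if, for each $s>0$,
\[
G(s,T):=\sup\{\Psi_{C}(s):\ell(C)\geq T\}\to0\quad\text{as }T\to\infty.
\]
\end{definition}

Any gain larger than an admissible gain is admissible.

\begin{lemma}\label{lemKL}
If $h$ is admissible, then $h(s)>s$ for $s>0$, $\mu$ is a USF, and there is $\beta_{h}\in\mathcal{KL}$ with $\Psi_{C}(s)\leq\beta_{h}(s,\ell(C)+\tau)$ for all $C$ and $s$.
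\end{lemma}

\begin{proof}
If $h(s)\leq s$ for some $s>0$, then $h^{-j}(s)\geq s$ for all $j$, and idle combs contradict admissibility.

Given $s,\epsilon>0$, choose $j$ with $G(s,j\tau)\leq\epsilon$. Attaching an idle comb to the end of an arbitrary comb shows that $G(s,0)\leq h^{j}(\epsilon)<\infty$. Attaching it in front shows that $\Psi_{C}(h^{-j}(s))\leq\epsilon$ when $\min C\geq j\tau$. Any other comb lies in $[0,(j+1)\tau]$ or can be cut in $[j\tau,(j+1)\tau]$. By (\ref{early}), $G(v,0)\leq\epsilon$ as soon as $M((j+1)\tau)v\leq\min\{\epsilon,h^{-j}(s)\}$.

Thus $G$ is finite, is monotone in each argument, and tends to zero as $s\to0$ and as $T\to\infty$. We may take
\[
\beta_{h}(s,T)=s\e^{-T}+\int_{1}^{2}\!\int_{\tau}^{\tau+1}G(\lambda s,T-\theta)\,\dd\theta\,\dd\lambda.
\]
Combs with one tooth now show that $\dot z=\mu z$ is GUAS.
\end{proof}

The next lemma refines the comparison lemmas of \cite{ZE,ZL}. Those bound each excursion by the worst overshoot, whereas we keep track of where successive excursions can lie.

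\begin{lemma}\label{lemcomp}
Let $h$ be admissible and $\eta\geq0$. Let $y:[t_{0}-\tau,t]\to J$ be continuous, and absolutely continuous on $[t_{0},t]$. Suppose that $\dot y\leq\mu y$ almost everywhere on
\[
U=\{s\in(t_{0},t]:y(s)>\eta,\ \bar y(s)<h(y(s))\}.
\]
Then $y(t)\leq\max\{\beta_{h}(\bar y(t_{0}),t-t_{0}),\beta_{h}(\eta,0)\}$.
\end{lemma}

\begin{proof}
We may assume $\eta>0$, since the case $\eta=0$ follows in the limit. We build a comb backwards, starting from $b=t$. Given $b$, let $a$ be the largest point of the nonempty compact set $[t_{0},b]\setminus U$, and take $[a,b]$ as a tooth. Then $y(b)\leq y(a)\exp\int_{a}^{b}\mu$. Stop if $a=t_{0}$ or $y(a)\leq\eta$. Otherwise there is $b'\in[a-\tau,a]$ with $y(b')\geq h(y(a))$. Stop if $b'<t_{0}$, and otherwise repeat with $b'$ in place of $b$.

At each repetition $y(b')-y(a)$ is at least the minimum of $h(v)-v$ on $[\eta,\max y]$, which is positive. By uniform continuity, $a-b'$ is bounded below by a positive constant. Hence the construction ends, with a comb $C=[a_{1},b_{1}]\cup\dots$ such that $y(t)\leq\Psi_{C}(y(a_{1}))$. By the stopping rules, either $y(a_{1})\leq\eta$, or $y(a_{1})\leq\bar y(t_{0})$ and $\ell(C)+\tau\geq t-t_{0}$. Lemma \ref{lemKL} completes the proof.
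\end{proof}

For a linear gain $h(s)=ks$ and a comb with $j$ teeth, $\Psi_{C}(s)=P_{k}(C)s$, where
\[
P_{k}(C)=k^{1-j}\exp\int_{C}\mu.
\]
Let $Q$ be the set of $k>0$ for which this gain is admissible. If $\mu$ is a USF, define
\begin{equation}
\Phi_{j}=\sup\Big\{\int_{C}\mu:C\text{ has }j\text{ teeth}\Big\},\qquad
\ln q^{\ast}=\inf_{j\geq1}\frac{\Phi_{j}}{j}=\lim_{j\to\infty}\frac{\Phi_{j}}{j}. \label{qstar}
\end{equation}
Here $0\leq\Phi_{j}\leq j\delta$ and $\Phi_{i+j}\leq\Phi_{i}+\Phi_{j}$, so the last equality is Fekete's lemma. The construction parallels that of the joint spectral radius \cite{RS}.

\begin{lemma}\label{lemlin}
Let $\mu$ be a USF.
\begin{enumerate}
\item $(q^{\ast},\infty)\subset Q\subset[q^{\ast},\infty)$. For $k>q^{\ast}$ there are $K,\lambda>0$ with $P_{k}(C)\leq K\e^{-\lambda\ell(C)}$ for all $C$.
\item If $\mu$ is bounded above, then $Q=(q^{\ast},\infty)$.
\item If $\mu$ is periodic, every $h\in\Ki$ with $h(s)>q^{\ast}s$ for all $s>0$ is admissible.
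\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $q^{\ast}<k'<k$. By (\ref{qstar}) and (\ref{usf}), there is $c\geq0$ such that every comb with $j$ teeth satisfies
\begin{equation}
\int_{C}\mu\leq c+j\ln k',\qquad\int_{C}\mu\leq j(\delta+\varepsilon\tau)-\varepsilon\ell(C). \label{two}
\end{equation}
A convex combination with a small weight $\theta>0$ on the second bound gives $\int_{C}\mu\leq c+j\ln k-\theta\varepsilon\ell(C)$, as required. If $k<q^{\ast}$, then $\Phi_{j}\geq j\ln q^{\ast}$ makes $P_{k}$ unbounded, so $k\notin Q$ by Lemma \ref{lemKL}.

2. Since $1\notin Q$, we may assume $q^{\ast}>1$. For each $j$, some comb with $j$ teeth has $\int_{C}\mu\geq(j-1)\ln q^{\ast}$. It satisfies $P_{q^{\ast}}(C)\geq1$ and $\ell(C)\geq(j-1)\ln q^{\ast}/\sup\mu$. Hence $q^{\ast}\notin Q$.

3. Let $\omega$ be the period and let $C$ have $j$ teeth. Place $i$ translates of $C$ by multiples of $\omega$ one after another, at distances at most $\omega$, and fill in the spaces between them. The resulting comb has $i(j-1)+1$ teeth, so
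\[
\Phi_{i(j-1)+1}\geq i\Big(\int_{C}\mu-\ln M(\omega)\Big).
\]
Dividing by $i$ and letting $i\to\infty$ gives $P_{q^{\ast}}(C)\leq M(\omega)$.

Now suppose that $\Psi_{C}(s)\geq\epsilon>0$ for the gain $h$. Applying this bound to heads and tails shows that the orbit lies in $[\epsilon/M(\omega),M(\omega)s]$. On that interval $h(v)\geq kv$ for some $k>q^{\ast}$ independent of $C$. Hence $\epsilon\leq P_{k}(C)s$, and Item 1 bounds $\ell(C)$.
\end{proof}

For the necessity proofs we need unfavorable combs that do not overlap. We say that there are \emph{arbitrarily late and long} combs with a property if, for all $R,T$, some comb with $\min C\geq R$ and $\ell(C)\geq T$ has it. Item 2 below is a selection statement in the spirit of Pliss's lemma.

\begin{lemma}\label{lembad}
\begin{enumerate}
\item If $h\in\Ki$ is not admissible, there are $s,\epsilon>0$ such that either (a) there are arbitrarily late and long combs with $\Psi_{C}(s)\geq\epsilon$, or (b) on some infinite comb the orbit of $s$ is at least $\epsilon$ everywhere.
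\item If $k>0$ and $k\notin Q$, there are arbitrarily late and long combs carrying an orbit $z$ of the gain $ks$ with $z\leq1$ and $z(\max C)=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that (a) fails for all $s,\epsilon$. Idle combs then show that $h(v)>v$ for $v>0$. Choose $s,\epsilon>0$ and combs $C_{i}$ with $\ell(C_{i})\to\infty$ and $\Psi_{C_{i}}(s)\geq\epsilon$. There are $R,T$ such that $\Psi_{C}(s)<\epsilon$ whenever $\min C\geq R$ and $\ell(C)\geq T$. Hence, for large $i$, we have $\min C_{i}<R$, and the orbit of $s$ exceeds $s$ on $C_{i}\cap[R,\max C_{i}-T]$.

Cut $C_{i}$ twice and use (\ref{early}). This gives combs $C_{i}'$ with $\min C_{i}'\in[R,R+\tau]$ and $\max C_{i}'\to\infty$, on which the orbit of $s'=M(R+\tau)s$ stays above $s$. Up to any time $R'$ these orbits lie in $[s,M(R')s']$, where $h^{-1}(v)\leq\theta v$ for some $\theta<1$. The number $j$ of gaps before $R'$ therefore satisfies $s\leq\theta^{j}M(R')s'$, and is bounded uniformly in $i$.

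Pass to a subsequence along which, for every $j$, the endpoints of the $j$th tooth converge in $[0,\infty]$, a missing tooth being placed at infinity. The limit teeth are locally finite, their union is unbounded, and their gaps have length at most $\tau$. By continuity the orbit of $s'$ along them is at least $s$. Deleting gaps of length zero only increases the orbit. This proves (b).

2. It is enough to find arbitrarily late and long combs all of whose tails have $P_{k}\geq1/2$, and to put $z(t)=1/(2P_{k}(C\cap[t,\infty)))$. For $k\leq1$ take idle combs. Let $k>1$, and suppose that for some $R$ and $T=j\tau$ every comb with $\min C\geq R$ and $\ell(C)\geq T$ has a tail with $P_{k}<1/2$.

We claim that $P_{k}(C)\leq k^{j}$ if $\min C\geq R+T$. Otherwise take a head $C'$ of $C$ that maximizes $P_{k}$. All tails of $C'$ have $P_{k}\geq1$. Since $P_{k}(C')>k^{j}$, this remains true after an idle comb of span $T$ is attached in front, which is a contradiction. The claim and (\ref{early}) give $P_{k}\leq K:=k^{j}M(R+T+\tau)$ for all combs.

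A comb with $\ell(C)\geq R+T+\tau$ has a tail of span in $[T,T+\tau]$ that starts no earlier than $R$. It therefore has a tail of span at most $T+\tau$ with $P_{k}<1/2$. Cutting off such tails repeatedly gives $P_{k}(C)\leq2^{-i}K$ when $\ell(C)\geq R+i(T+\tau)$. Thus $k\in Q$, a contradiction.
\end{proof}

\section{\label{sec3}Razumikhin-Type Stability Theorems}

For $q\in\Ki$ and $s>0$ define
\[
\kappa(s)=\frac{q(s)}{s},\qquad\hat q(s)=s\sup_{0<v\leq s}\kappa(v),\qquad\Sigma=\{s>0:\kappa(s)\in Q\}.
\]
If $\kappa$ is bounded near zero, then $\hat q\in\Ki$. Otherwise $\hat q\equiv\infty$, and in that case we call $\hat q$ admissible exactly when $\mu$ is a USF. Our main result is the following.

\begin{theorem}\label{th1}
(Exact Razumikhin Theorem for ISS) Let $\mu$ be piecewise continuous and $q\in\Ki$. The pair $(\mu,q)$ guarantees ISS if and only if
\begin{equation}
\hat q\text{ is admissible},\qquad\inf\Sigma=0,\qquad\sup\Sigma=\infty. \label{crit}
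\end{equation}
If (\ref{crit}) fails, there is a scalar counterexample without noise or switching that is locally Lipschitz in $(x_{t},u)$.
\end{theorem}

\begin{theorem}\label{th2}
(Razumikhin Theorem for GUAS and iISS) Let $\mu$ be piecewise continuous and $q\in\Ki$.
\begin{enumerate}
\item The pair $(\mu,q)$ guarantees GUAS if and only if $\hat q$ is admissible.
\item Admissibility of $\hat q$ is necessary for $(\mu,q)$ to guarantee iISS. It is sufficient if $\mu$ is bounded above or if $\inf\Sigma=0$.
\end{enumerate}
\end{theorem}

Necessity is proved in Section \ref{sec4}. Sufficiency uses the next lemma, which transfers the Razumikhin condition from one level to all higher levels.

\begin{lemma}\label{lemmix}
Assume $\mathrm{(A)}$. Along any solution, the following holds for almost every $t$. Let $0<s\leq y(t)$ and $\bar y(t)\leq\kappa(s)y(t)$. Then $\dot y(t)\leq\mu(t)y(t)$ under $\mathrm{(B_{1})}$ if $s\geq\varpi(|u(t)|)$, and under $\mathrm{(B_{3})}$ if $u(t)=0$. Under $\mathrm{(B_{2})}$,
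\[
\dot y(t)\leq\big(\mu(t)+\varpi(|u(t)|)/s\big)y(t).
\]
\end{lemma}

\begin{proof}
Let $\phi$ equal $x_{t}$ on an independent event of probability $\epsilon=s/y(t)$, and zero otherwise. Let $\varrho(\theta)=r(t+\theta)$. Since $V(\cdot,0,\cdot)=0$, we have $Y(\theta)=\epsilon y(t+\theta)$. Thus $Y(0)=s$ and $\bar Y\leq q(s)$.

As $V$ is nonnegative and vanishes at $x=0$, we have $V_{t}=0$, $V_{x}=0$ and $V_{xx}\geq0$ there. Hence $\LV(t,0,i,v)\geq0$, and
\[
\epsilon\dot y(t)\leq\E\LV(t,\phi,\varrho(0),u(t)).
\]
Apply the relevant condition and divide by $\epsilon$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th1}]
Call $(\eta,h)$ a \emph{good pair} if $\eta>0$, $h\in\Ki$ is admissible, $h(v)/v$ is nondecreasing, and
\[
h(v)\leq v\max_{\eta\leq s\leq v}\kappa(s),\quad v\geq\eta.
\]
Put $a=\varpi(\Vert u\Vert_{[t_{0},t]})$. For a good pair, Lemmas \ref{lemmix} and \ref{lemcomp} give
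\begin{equation}
y(t)\leq\max\{\beta_{h}(\bar y(t_{0}),t-t_{0}),\beta_{h}(\eta,0)\}\quad\text{if }a\leq\eta. \label{level}
\end{equation}

\emph{Step 1: small inputs.} We show that the first two conditions in (\ref{crit}) yield one gain $h$ and levels $\eta_{j}\downarrow0$ such that every $(\eta_{j},h)$ is good. If some $k\in Q$ satisfies $\kappa(\eta_{j})\geq k$ along a sequence $\eta_{j}\downarrow0$, take $h(v)=kv$. Otherwise, for each $s\in\Sigma$ we have $\kappa<\kappa(s)$ near zero. Then $\hat q$ is finite, and $\kappa$ attains its supremum over $(0,s]$ at some $\eta$. The pair $(\eta,\hat q)$ is good, and $\eta\leq s$ can be made arbitrarily small.

\emph{Step 2: large inputs.} Choose $W_{j}\in\Sigma$ with $W_{j}\uparrow\infty$, and put $h_{j}(v)=\kappa(W_{j})v$. Every $(W_{j},h_{j})$ is good. Define
\[
\beta(s,T)=\beta_{h}(s,T)+\sum_{j}\beta_{h_{j}}\big(2(s-W_{j})^{+},T\big).
\]
The sum is locally finite in $s$, so $\beta\in\mathcal{KL}$.

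\emph{Step 3: one estimate.} Since $s\leq\max\{2(s-W_{j})^{+},2W_{j}\}$, estimate (\ref{level}) gives
\[
y(t)-\beta(\bar y(t_{0}),t-t_{0})\leq
\begin{cases}
\beta_{h}(\eta_{j},0),&\text{if }a\leq\eta_{j},\\
\beta_{h_{j}}(2W_{j},0),&\text{if }a\leq W_{j}.
\end{cases}
\]
The infimum of the applicable bounds is a finite nondecreasing function of $a$ that tends to zero with $a$. It is therefore at most $\chi(a)$ for some $\chi\in\Ki$. By $\mathrm{(A)}$ and Jensen's inequality, $\alpha_{1}(\E|x(t)|^{p})\leq y(t)$ and $\bar y(t_{0})\leq\alpha_{2}(\E\Vert\xi\Vert^{p})$. Hence
\[
\E|x(t)|^{p}\leq\alpha_{1}^{-1}\big(2\beta(\alpha_{2}(\E\Vert\xi\Vert^{p}),t-t_{0})\big)+\alpha_{1}^{-1}(2\chi(a)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th2}]
By Jensen's inequality, as above, it is enough to estimate $y$.

1. Let $h=\hat q$ if $\hat q$ is finite, and otherwise let $h$ be any admissible linear gain. If $y>0$ and $\bar y<h(y)$, then $\bar y\leq\kappa(s)y$ for some $s\in(0,y]$. Apply Lemma \ref{lemmix}, and then Lemma \ref{lemcomp} with $\eta=0$.

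2. We first show that $\inf\Sigma=0$ is automatic when $\mu$ is bounded above. Then $Q=(q^{\ast},\infty)$. If $\Sigma$ missed an interval $(0,R]$, we would have $\hat q(s)\leq q^{\ast}s$ on it. Take $z$ from Item 2 of Lemma \ref{lembad} with $k=q^{\ast}$. The orbit of $R$ for the gain $\hat q$ dominates $Rz$, so it ends at or above $R/2$ on arbitrarily long combs. This contradicts admissibility.

Now take $h$ and $\eta_{j}$ from Step 1, and let $\eta$ be one of the $\eta_{j}$. Put $I(t)=\int_{t_{0}}^{t}\varpi(|u|)$, with $I=0$ before $t_{0}$, and $z=\e^{-I/\eta}y$. If $z>\eta$ and $\bar z<h(z)$ at some time, then $y>\eta$ and
\[
\bar y\leq\e^{I/\eta}\bar z<\e^{I/\eta}h(z)\leq h(y),
\]
because $h(v)/v$ is nondecreasing. At almost every such time Lemma \ref{lemmix} gives $\dot y\leq(\mu+\varpi(|u|)/\eta)y$, that is, $\dot z\leq\mu z$. With $b=\beta_{h}(\bar y(t_{0}),t-t_{0})$, Lemma \ref{lemcomp} yields
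\[
y(t)\leq\e^{I(t)/\eta}\max\{b,\beta_{h}(\eta,0)\}.
\]
If $I(t)\leq\eta_{j}$, this gives $y(t)\leq\e b+\e\beta_{h}(\eta_{j},0)$. In all cases it gives $y(t)\leq b^{2}+\e^{2I(t)/\eta_{1}}+\e^{I(t)/\eta_{1}}\beta_{h}(\eta_{1},0)$. As in Step 3, $y(t)\leq\e b+b^{2}+\chi(I(t))$ for some $\chi\in\Ki$, which proves iISS.
\end{proof}

Theorem \ref{th1} has the following explicit consequences.

\begin{corollary}\label{cor1}
Let $\mu$ be a USF, and let $\kappa^{\ast}$ be the smaller of $\limsup_{s\to0^{+}}\kappa(s)$ and $\limsup_{s\to\infty}\kappa(s)$.
\begin{enumerate}
\item The pair $(\mu,q)$ guarantees ISS if $\kappa^{\ast}>q^{\ast}$, and does not if $\kappa^{\ast}<q^{\ast}$.
\item If $\mu$ is bounded above and $q(s)=ks$, it guarantees ISS if and only if $k>q^{\ast}$.
\item If $\mu$ is periodic, it guarantees ISS if and only if $q(s)>q^{\ast}s$ along a sequence tending to zero and along a sequence tending to infinity.
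\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th1} and Lemma \ref{lemlin}. In Items 1 and 2 use $\hat q(s)\geq\kappa^{\ast}s$. In Item 3, the sequence tending to zero gives $\hat q(s)>q^{\ast}s$ for all $s>0$.
\end{proof}

\begin{corollary}\label{cor2}
Assume $\mathrm{(A)}$, and assume $\mathrm{(B_{1})}$ only along solutions, that is, for $\phi=x_{t}$, $\varrho(\theta)=r(t+\theta)$ and $v=u(t)$. If $q$ is admissible, then (\ref{sys}) is $p$th moment ISS. This applies in particular if $\mu$ is a USF and $q(s)\geq ks$ for some $k>q^{\ast}$. In that case, if $\alpha_{1},\alpha_{2}$ are linear, there are $K,\lambda>0$ with
\[
\E|x(t)|^{p}\leq K\e^{-\lambda(t-t_{0})}\E\Vert\xi\Vert^{p}+K\varpi(\Vert u\Vert_{[t_{0},t]}).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemcomp} with $h=q$ and $\eta=\varpi(\Vert u\Vert_{[t_{0},t]})$, and then Jensen's inequality. If $q(s)\geq ks$, Lemma \ref{lemlin} allows $\beta_{h}(s,T)$ to be a multiple of $s\e^{-\lambda T}$.
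\end{proof}

We close this section by comparing these results with earlier criteria, for a USF $\mu$. If $\sup_{t}\int_{t}^{t+T}\mu<0$, removing a piece of length $T$ from the end of an interval increases the integral of $\mu$. Hence $\varphi_{\mu}(T)=\Phi_{1}\geq\ln q^{\ast}$, and every gain allowed by condition (\ref{old}) of \cite{ZE,ZL} is covered by Corollary \ref{cor2}. Under the condition $\int_{0}^{\infty}\mu^{+}<\infty$ of \cite{Ning,PZ}, the $\Phi_{j}$ are bounded and $q^{\ast}=1$.

The condition $\mu\geq-(\ln k)/\tau$ of \cite{Wu}, as quoted in \cite{ZL}, implies $k\in Q$. More generally, let $\nu\geq\mu$ be a USF whose integral over each interval of length at most $\tau$ is at least $-\ln k$. Then $P_{k}(C)\leq\exp\int_{\min C}^{\max C}\nu$, so $k\in Q$. Each of these criteria thus gives an upper bound for $q^{\ast}$.

\section{\label{sec4}Necessity of the Gain Conditions}

We now construct systems whose solutions dominate prescribed orbits. For $\eta\geq0$ and $v>0$ let $K_{\eta}(v)=\sup\{\kappa(s):s>0,\ \eta\leq s\leq v\}$, with $\sup\emptyset=0$. A \emph{schedule} $(C,z,\eta)$ consists of a finite or infinite comb, a level $\eta\geq0$, and a function $z:C\to(0,\infty)$ such that $\dot z=\mu z$ on the teeth and
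\[
z(b)\geq K_{\eta}(z(a))\,z(a)\quad\text{for each gap }(b,a).
\]

\begin{lemma}\label{lemreal}
Let $(C_{i},z_{i},\eta_{i})$ be one schedule, or a sequence of schedules with $\min C_{i+1}\geq\max C_{i}+1$. There is a scalar system $\dot x=f(t,x_{t},u)$, locally Lipschitz in $(x_{t},u)$, with the following properties.
\begin{enumerate}
\item It satisfies the standing assumptions and $\mathrm{(B_{1})}$ with $V=x^{2}$ and $\varpi(s)=s$. If all $\eta_{i}$ vanish, it also satisfies $\mathrm{(B_{2})}$ and $\mathrm{(B_{3})}$.
\item The solution with $t_{0}=\min C_{i}$, $\xi\equiv\sqrt{2z_{i}(t_{0})}$ and $u\equiv2\eta_{i}$ satisfies $x>\sqrt{z_{i}}$ on $C_{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside the gaps, the system is $\dot x=\mu x/2$. In a gap $(b,a)$ of a schedule $(C,z,\eta)$, it is
\begin{equation}
\dot x(t)=\tfrac12\mu(t)x(t)+B(t)\zeta(u(t))F(x(t),x(b)). \label{pump}
\end{equation}
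The delay $t-b$ is at most $\tau$. If $\eta=0$, take $\zeta\equiv1$. Otherwise take a Lipschitz function $\zeta:\R\to[0,1]$ that vanishes on $[-\eta,\eta]$ and has $\zeta(2\eta)=1$.

We choose $F$ and $B$ gap by gap, following the solution in Item 2. The ratio $x^{2}/z$ is constant on each tooth. So we may assume that $X:=x(b)>\sqrt{z(b)}$, and must arrange that $x(a)>\sqrt v$, where $v=z(a)$.

\emph{Choice of $F$.} Take $k$ with $K_{\eta}(v)<k<X^{2}/v$, and $d>0$ such that $q(s)\leq ks$ whenever $\eta\leq s\leq v+d$. The function
\[
H(s)=ks+\frac1d\int_{v}^{\max\{s,v\}}q(\lambda+d)\,\dd\lambda
\]
is convex and locally Lipschitz, and equals $ks$ on $[0,v]$. For $s\geq v+d$, the integral over $[s-d,s]$ alone gives $H(s)\geq q(s)$. Thus $H\geq q$ on $[\eta,\infty)$. Put
\[
F(x,x')=\sqrt k\,x'-\frac{kx^{2}+H(x^{2})}{2x},
\]
where the fraction is $kx$ for $x^{2}\leq v$. Then $F$ is locally Lipschitz, $F(0,0)=0$, and
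\begin{equation}
2xF(x,x')\leq x'^{2}-H(x^{2}),\qquad F(\cdot,X)>0\ \text{ on }[0,\sqrt v]. \label{F}
\end{equation}

\emph{Choice of $B$.} Choose $X_{1}>\sqrt v$ and $c>0$ with $F(\cdot,X)\geq c$ on $[0,X_{1}]$. Choose $I=[a',a]$, with $b<a'<a$, so short that $X_{1}\exp(-\frac12\int_{I}|\mu|)>\sqrt v$. Let $B\geq0$ be continuous and supported in $I$, with $c\int B>X_{1}(1+\int_{I}|\mu|)$.

While $0\leq x\leq X_{1}$ we have $\dot x\geq\mu x/2+cB$, so $x$ stays positive. If $x<X_{1}$ held throughout $I$, integration would give $x(a)>X_{1}$. Hence $x\geq X_{1}$ at some time in $I$. After the last such time $\dot x\geq\mu x/2$, and therefore $x(a)>\sqrt v$. This proves Item 2.

\emph{Verification of Item 1.} Each bounded time interval meets finitely many gaps. By (\ref{F}), $\frac{\dd}{\dd t}x^{2}\leq(|\mu|+B)\Vert x_{t}\Vert^{2}$. So solutions are global, and for bounded initial data they are uniformly bounded on bounded time intervals. This gives Dynkin's formula. In a gap, (\ref{F}) and Jensen's inequality give
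\[
\E\LV\leq\mu(t)Y(0)+B(t)\zeta(u)\big(\bar Y-H(Y(0))\big).
\]
Let $\bar Y\leq q(Y(0))$. If $\eta=0$, the last term is nonpositive. If $\eta>0$ and $Y(0)\geq|u|$, then $\zeta(u)=0$ or $Y(0)>\eta$, and it is again nonpositive.
\end{proof}

\begin{proof}[Proof of necessity in Theorems \ref{th1} and \ref{th2}]
Let first $p=2$. If $\mu$ is not a USF, then $\dot x=\mu x/2$ satisfies all the conditions with $V=x^{2}$ and is not GUAS. So let $\mu$ be a USF.

Suppose that $\hat q$ is not admissible. Then $\hat q\in\Ki$, and its positive orbits are schedules with $\eta=0$. Item 1 of Lemma \ref{lembad} supplies either a sequence of successive combs with spans tending to infinity, or one infinite comb. Lemma \ref{lemreal} then gives a system satisfying $\mathrm{(B_{1})}$--$\mathrm{(B_{3})}$ in which solutions with $u\equiv0$ and $\Vert\xi\Vert^{2}=2s$ have $x^{2}(t)>\epsilon$ for arbitrarily large $t-t_{0}$. This system is not GUAS, and hence neither ISS nor iISS.

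Suppose next that one of the conditions on $\Sigma$ fails. Then there are intervals $[\eta_{i},R_{i}]\subset(0,\infty)$ disjoint from $\Sigma$ such that either $R_{i}$ is constant and $\eta_{i}\to0$, or $\eta_{i}$ is constant and $R_{i}\to\infty$. The maximum $k_{i}$ of $\kappa$ on $[\eta_{i},R_{i}]$ is attained, so $k_{i}\notin Q$.

For each pair $(i,j)$, Item 2 of Lemma \ref{lembad} gives a comb of span at least $j$ with an orbit $z\leq R_{i}$ of the gain $k_{i}s$ that ends at $R_{i}/2$. This is a schedule with level $\eta_{i}$. Enumerate the pairs, choose the combs one after another, and apply Lemma \ref{lemreal}. If the resulting system were ISS, we would have
\[
R_{i}/2\leq\sigma(2R_{i},j)+\gamma_{1}(2\eta_{i})\quad\text{for all }i,j.
\]
Letting $j\to\infty$ and then $i\to\infty$ gives a contradiction.

For general $p$, substitute $x=\psi(\tilde x)$ with $\psi(\tilde x)=\tilde x(1+\tilde x^{2})^{(p-2)/4}$, which is an odd smooth diffeomorphism of $\R$. Take $V=\psi(\tilde x)^{2}$. This preserves $\mathrm{(B_{1})}$--$\mathrm{(B_{3})}$. It also preserves the failures of stability, since they occur along nonrandom solutions.

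It remains to check $\mathrm{(A)}$. Put $s=|\tilde x|^{p}$. For $p\geq2$ we have $s\leq V\leq2^{p/2}(s+s^{2/p})$, and the upper bound is concave. For $p<2$ we have $\frac12\int_{0}^{s}\min\{\lambda^{2/p-1},1\}\dd\lambda\leq V\leq s$, and the lower bound is convex.
\end{proof}

\section{\label{sec5}Deterministic Time-Delay Systems}

Consider $\dot x=f(t,x_{t},u)$ with global solutions. Let $V(t,x)$ be locally Lipschitz and $\alpha_{1},\alpha_{2},\varpi\in\Ki$. The deterministic conditions are as follows, the second being required almost everywhere along solutions:
\begin{align*}
\mathrm{(H_{1}).}\ \ &\alpha_{1}(|x|)\leq V(t,x)\leq\alpha_{2}(|x|).\\
\mathrm{(H_{2}).}\ \ &\dot y\leq\mu y\quad\text{if }\bar y\leq q(y)\text{ and }y\geq\varpi(|u|),\quad\text{where }y(t)=V(t,x(t)).
\end{align*}
No random segments are tested here, so Lemma \ref{lemmix} is unavailable and the criterion involves $q$ itself.

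\begin{theorem}\label{th3}
(Exact Deterministic Razumikhin Theorem) For piecewise continuous $\mu$ and $q\in\Ki$, the following are equivalent.
\begin{enumerate}
\item The gain $q$ is admissible.
\item Every system satisfying $\mathrm{(H_{1})}$ and $\mathrm{(H_{2})}$ is ISS.
\item Every system satisfying $\mathrm{(H_{1})}$ and $\mathrm{(H_{2})}$ is GUAS.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 implies Item 2 by Lemma \ref{lemcomp}, and Item 2 implies Item 3. Suppose that $q$ is not admissible. Take the combs and orbits from Item 1 of Lemma \ref{lembad}, and repeat the construction (\ref{pump}) with $\zeta\equiv1$ and a different $F$.

In each gap we now have $X^{2}>z(b)=q(v)$. Choose $v'>v$ with $q(v')<X^{2}$, and put
\[
F(x,x')=\big(x'-\sqrt{q(v')}\big)^{+}\big(\sqrt{v'}-x\big).
\]
Then $F(\cdot,X)>0$ on $[0,\sqrt v]$, so $B$ can be chosen as before. The bound $xF\leq v'|x'|/4$ gives global solutions. Moreover, $xF>0$ forces $x'^{2}>q(v')>q(x^{2})$, so $\mathrm{(H_{2})}$ holds for $V=x^{2}$. As in Section \ref{sec4}, the system is not GUAS.
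\end{proof}

Theorem \ref{th3} gives the exact gain condition for \cite[Theorem 1]{ZE} and for the ISS and GUAS parts of \cite[Theorem 5]{ZL}. It requires $q(s)>s$ at every level, whereas Theorem \ref{th1} permits $q(s)<s$ on whole intervals.

\section{\label{sec6}Examples}

\textbf{Example 1}: We compute $q^{\ast}$ for a class of periodic rates. Suppose that each period consists of a phase of length $L$ on which $\mu=-a<0$, and a phase on which $\mu\geq0$ with integral $D\in(0,aL)$. Then
\begin{equation}
\ln q^{\ast}=\Lambda:=\max_{j\geq1}\frac{D-a(L-j\tau)^{+}}{j}. \label{closed}
\end{equation}
For the lower bound, take combs that cover many periods and have, in each negative phase, $j$ gaps of total length $\min\{j\tau,L\}$.

For the upper bound, note that $0<\Lambda\leq D$ and put $k=\e^{\Lambda}$. Replace each gap of a comb by its intersections with the open negative phases. If a gap becomes $i\geq1$ gaps, then $\int_{C}\mu$ gains at least $(i-1)D\geq(i-1)\Lambda$. If it disappears, then $\int_{C}\mu$ does not decrease. So $P_{k}$ does not decrease. Now a full period with $j\geq0$ gaps contributes at most $D-a(L-j\tau)^{+}-j\Lambda\leq0$ to $\ln P_{k}$. Each of the two incomplete periods contributes at most $D$. Thus $P_{k}\leq\e^{2D}$, which proves (\ref{closed}).

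For $L=1$, $a=100$, $D=8$ and $\tau=0.3$, the requirements on $q(s)=ks$ are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Criterion & Requirement\\
\hline
$\mu\geq-(\ln k)/\tau$ & $k\geq\e^{30}$\\
Condition (\ref{old}) & $k>\e^{8}\approx2981$\\
$\max\{\mu,-(\ln k)/\tau\}$ is a USF & $k>\e^{2.4}\approx11.02$\\
Corollary \ref{cor1} (exact) & $k>\e^{2}\approx7.39$\\
\hline
\end{tabular}
\end{center}
For instance, Corollary \ref{cor2} with $V=x^{2}$ shows that
\[
\dd x=\tfrac12\big(\mu(t)-kb(t)\big)x\,\dd t+\sqrt{b(t)}\,x(t-d(t))\,\dd w
\]
is mean-square exponentially stable whenever $k>\e^{2}$, for all continuous $b\geq0$ and $0\leq d\leq0.3$.

\medskip
\textbf{Example 2}: The first condition in (\ref{crit}) cannot be dropped, even for bounded $\mu$. Let $\tau=1$. For $i\geq0$ let $\mu=-2$ on $[2i,2i+1)$ and $\mu=m_{i}$ on $[2i+1,2i+2)$. The sequence $(m_{i})$ consists of blocks numbered $n=2,3,\dots$, and block $n$ lists the numbers $\ln\frac{j+1}{j-1}$ for $j=n,n-1,\dots,2$. Since $m_{i}\leq\ln3<2$, $\mu$ is a USF.

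Any $d$ consecutive terms meet $O(\sqrt d)$ blocks and have sum $O(\sqrt d\ln d)$. By (\ref{two}), a comb with $j$ teeth and $\int_{C}\mu\geq0$ has span $O(j)$. Hence $\Phi_{j}=o(j)$ and $q^{\ast}=1$.

Take $q(s)=s+s^{2}$, so that $\hat q=q$ and $\Sigma=(0,\infty)$. We have $q^{-1}(1/(j-1))\geq1/j$. Therefore the comb formed by the closed positive phases of block $n$ satisfies $\Psi_{C}(1/(n+1))\geq1$. By Lemma \ref{lemKL}, $q$ is not admissible. So $q(s)>q^{\ast}s$ for all $s>0$ does not by itself guarantee ISS, and periodicity cannot be omitted from Item 3 of Corollary \ref{cor1}.

\medskip
\textbf{Example 3}: For systems without input, the hypothesis printed in \cite[Theorem 1]{ZL} requires $\E\LV(t,x_{t},i)\leq\mu(t)\E V(t,x(t),i)$ for each fixed $i$ whenever
\begin{equation}
\min_{i}\E V(t+\theta,x(t+\theta),i)\leq q\big(\max_{i}\E V(t,x(t),i)\big),\quad\forall\theta\in[-\tau,0]. \label{frozen}
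\end{equation}
We show that this does not imply stability for any $\mu\equiv-\lambda<0$ and $q(s)=ks$ with $k>1$, although (\ref{old}) holds for these data. Let $K=10k$ and, for $\nu,b>0$, put
\[
\Gamma=\nu\begin{bmatrix}-1&1&0\\1&-2&1\\1&0&-1\end{bmatrix},\qquad
\begin{aligned}
(a_{1},a_{2},a_{3})&=\nu(1-1/K,\,1-K,\,1-K),\\
(b_{1},b_{2},b_{3})&=(0,0,b),\\
(c_{1},c_{2},c_{3})&=(K,1,1).
\end{aligned}
\]
Consider the linear system
\[
\dd x=\tfrac12\big(a_{r(t)}-\lambda-kKb_{r(t)}\big)x\,\dd t+\sqrt{b_{r(t)}}\,x(t-\tau)\,\dd w
\]
and $V=c_{i}x^{2}$. Since $a_{i}c_{i}+\sum_{j}\gamma_{ij}c_{j}=0$,
\[
\LV(t,\phi,i)=-\lambda c_{i}\phi(0)^{2}+b_{i}\big(\phi(-\tau)^{2}-kK\phi(0)^{2}\big).
\]
Condition (\ref{frozen}) gives $\E\phi(-\tau)^{2}\leq kK\E\phi(0)^{2}$. So the hypothesis holds, and it does so for every random $\phi$ in place of $x_{t}$.

Let $t_{0}=0$, $\xi\equiv1$ and $m_{i}(t)=\E\{x^{2}(t)\mathbf{1}_{r(t)=i}\}$. These moments are positive for $t>0$. With $\Pi=\e^{\Gamma\tau}$, It\^{o}'s formula and the Markov property give, for $t\geq\tau$,
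\begin{align*}
\dot m_{1}&=-(\nu/K+\lambda)m_{1}+\nu m_{2}+\nu m_{3},\\
\dot m_{2}&=\nu m_{1}-(\nu K+\nu+\lambda)m_{2},\\
\dot m_{3}&=\nu m_{2}-(\nu K+\lambda+kKb)m_{3}+b\textstyle\sum_{i}\Pi_{i3}m_{i}(t-\tau).
\end{align*}
The stationary law of $r$ is $(\frac12,\frac14,\frac14)$, so $\Pi_{13}\geq\frac15$ for large $\nu$. At the constant vector $m^{\ast}=(K^{2}+K+1,K,2)$, the three right-hand sides are then at least
\[
\nu(1-1/K)-\lambda m_{1}^{\ast},\qquad\nu-\lambda K,\qquad b(K+1)/5-\nu K-2\lambda.
\]
Choose first $\nu$ and then $b$ so large that all three are positive. Take $\epsilon>0$ with $m>\epsilon m^{\ast}$ on $[\tau,2\tau]$. The off-diagonal and delayed coefficients are nonnegative. So at a first later time with $m_{i}=\epsilon m_{i}^{\ast}$ for some $i$ we would have $\dot m_{i}>0$, which is impossible. Hence $\E x^{2}(t)$ does not tend to zero.

\section{\label{sec7}Conclusion}

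We have found all rates $\mu$ and gains $q$ for which the Razumikhin conditions guarantee $p$th moment ISS or GUAS, and have solved the same problem for deterministic systems. For linear gains the threshold is the constant $q^{\ast}$ in (\ref{qstar}), which can be far below the overshoot bound. For iISS the characterization is complete when $\mu$ is bounded above. We have not decided iISS when $\mu$ is unbounded above, $\hat q$ is admissible and $\inf\Sigma>0$. The necessity statements concern the pair $(\mu,q)$, and do not assert that every stable system has a Razumikhin function.

\end{document}
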